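\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\conn}{\overset{\Sigma}{\longleftrightarrow}}
\newcommand{\via}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\diam}{diam}

\title{\LARGE A short proof of the equivalence of subcritical properties\\
in the Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:} Consider a Boolean model on $\R^d$ whose radii have a finite moment of order $2d$.
Gou\'er\'e and Th\'eret showed that five ways of being subcritical are then equivalent.
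Among them are the vanishing of annulus crossing probabilities, the integrability of the volume of the
component of the origin, and an exponential tail for the longest chain of balls from the origin.
We give a short proof of their whole theorem. It rests on one submultiplicative inequality, obtained by
cutting a chain at a point shared by two consecutive balls. No multiscale renormalization is needed.

\section{Introduction}

\paragraph{The Boolean model.}
Fix $d\ge 2$, $\lambda>0$ and a probability measure $\nu$ on $(0,+\infty)$.
Throughout, $\xi$ is a Poisson process on $\R^d\times(0,+\infty)$ of intensity $\lambda\,dc\,\nu(ds)$,
and $R$ is a random variable of law $\nu$, independent of $\xi$.
The open Euclidean balls $B(c,s)$, for $(c,s)\in\xi$, are the \emph{random balls}, and their union $\Sigma$
is the Boolean model. We write $|\cdot|$ for volume, $v_d$ for $|B(0,1)|$, and $S(r)$ for the boundary of $B(0,r)$.
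General references are the books of Meester and Roy \cite{MR} and of Last and Penrose \cite{LP}.

\paragraph{Percolation in the Boolean model.}
The notation $X\conn Y$ means that some path in $\Sigma$ joins the sets $X$ and $Y$.
Let $C$ be the component of the origin in $\Sigma$, let $D$ be its diameter, and let $\#C$ count the random balls
centered in $C$. If $0\notin\Sigma$, then $C=\emptyset$ and $D=0$.

By a \emph{chain} of length $n\ge1$ we mean any sequence $(B_1,\dots,B_n)$ of distinct open balls, random or not,
in which consecutive balls intersect. It \emph{starts in} $X$ if $B_1$ meets $X$, and it \emph{stops in} $Y$ if $B_n$ meets $Y$.
It is a \emph{chain of $\xi$} if it consists of random balls.
Let $\ell$ be the supremum of the lengths of the chains of $\xi$ that start in $B(0,1)$, with $\ell=0$ if there are none.

For bounded radii, the usual definitions of the critical intensity all agree: see Chapter 3 of \cite{MR}, or
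Ziesche \cite{Z}, who adapts the method of Duminil-Copin and Tassion \cite{DT}.
For unbounded radii, Gou\'er\'e \cite{G} used a multiscale renormalization to show that a subcritical phase exists
when $\E(R^d)<\infty$, and to bound the moments of $D$.
Jacob, Jahnel and L\"uchtrath \cite{JJL} carried this approach over to general spatial random graphs.
Sharpness of the transition was obtained by Ahlberg, Tassion and Teixeira \cite{ATT} in the plane, and by
Duminil-Copin, Raoufi and Tassion \cite{DRT} in all dimensions when $\E(R^{5d-3})<\infty$.

Our subject is the main result of Gou\'er\'e and Th\'eret \cite{GT}, which holds at each fixed $\lambda$.

\begin{theorem}[Gou\'er\'e and Th\'eret]\label{t:main}
If $\E(R^{2d})<\infty$, then each of the five properties below implies the others.
\begin{enumerate}
\item $\lim_{r\to\infty}\P(S(r)\conn S(2r))=0$.
\item For some $a,b>0$, we have $\P(\ell\ge n)\le ae^{-bn}$ for every $n\ge1$.
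\item $\E(D^d)<\infty$.
\item $\E(|C|)<\infty$.
\item $\E(\#C)<\infty$.
\end{enumerate}
\end{theorem}

The proof in \cite{GT} has two substantial parts. For $4\Rightarrow2$, every $p$-th ball of a long chain is removed,
and the BK inequality is applied to the remaining pieces. The removed radii couple neighboring pieces, which calls for
the multivariate Mecke formula, a kernel indexed by two radii, and an $L^2$ estimate of that kernel.
For $1\Rightarrow3$, the multiscale inequalities of \cite{G,GT17} are imported.

We cut a chain at a \emph{point} shared by two consecutive balls, and remove nothing. No radius then has to be
remembered, and the normalized mean volume reached by a family of chains is submultiplicative, with constant $1$
and for every $\nu$ (Lemma \ref{l:product}). This one fact replaces both parts.
Cutting after a fixed number of balls gives $4\Rightarrow2$ and $4\Rightarrow3$ together.
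Cutting each time a fixed diameter is exceeded gives $1\Rightarrow4$, at a single scale.

The principle of cutting a path into pieces, each of which reaches less than one site on average, is due to
Hammersley \cite{H}. Its formulation by disjoint occurrence comes from van den Berg and Kesten \cite{BK}.
Chebunin and Last \cite{CL} compare the generations of a cluster in a similar spirit, but their exponential bounds require
a uniformity that fails for unbounded radii.
From \cite{GT} we keep the plan of combining BK with dominated convergence, the FKG comparison \eqref{e:fkg},
and the elementary arguments of Section \ref{s:other}. All of these steps are proved below.

\paragraph{} Section \ref{s:prelim} states the three general facts on Poisson processes that we use, and proves the
submultiplicative inequality. Sections \ref{s:length} to \ref{s:other} establish the two cycles
$4\Rightarrow2\Rightarrow1\Rightarrow4$ and $4\Rightarrow3\Rightarrow5\Rightarrow4$.

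\section{Proof of Theorem \ref{t:main}}

\subsection{Preliminary results}\label{s:prelim}

The following standard tools are the only results that we quote.
\begin{itemize}
\item \emph{FKG inequality} \cite[Theorem 2.2]{MR}. If the events $E_1,E_2$ are increasing, that is, preserved by adding
points to $\xi$, then $\P(E_1\cap E_2)\ge\P(E_1)\P(E_2)$.
\item \emph{BK inequality} \cite{vdB}. For $i=1,2$, let $E_i$ be the event that some chain of $\xi$ belongs to a given Borel set
$\mathcal A_i$ of chains. Let $E_1\circ E_2$ be the event that $E_1$ and $E_2$ are realized by two chains with no common ball.
Then $\P(E_1\circ E_2)\le\P(E_1)\P(E_2)$.
(The theorem in \cite{vdB} concerns increasing events in a bounded region. Apply it to chains with centers in $[-m,m]^d$,
and let $m\to\infty$.)
\item \emph{Mecke formula} \cite[Theorem 4.1]{LP}. For measurable $f\ge0$,
$$
\E\Big(\sum_{(c,s)\in\xi}f(c,s,\xi)\Big)=\lambda\iint\E\big(f(c,s,\xi\cup\{(c,s)\})\big)\,dc\,\nu(ds).
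$$
\end{itemize}

A \emph{family} is a translation invariant Borel set of chains.
Examples are the family $\cL$ of all chains and the family $\cL_n$ of chains of length $n$.
The \emph{product} $\cF\cG$ of two families consists of the chains $(B_1,\dots,B_n)$ such that
$(B_1,\dots,B_k)\in\cF$ and $(B_{k+1},\dots,B_n)\in\cG$ for some $1\le k<n$.

Fix a scale $r>0$. Write $x\via{\cF}y$ if some chain of $\xi$ belonging to $\cF$ starts in $B(x,r)$ and stops in $B(y,r)$.
Whether a chain belongs to $\cF$ does not depend on $\xi$, so this event is increasing. Define
$$
V_r(\cF)=\{y\in\R^d: 0\via{\cF}y\}
\qquad\text{and}\qquad
w_r(\cF)=\frac{\E(|V_r(\cF)|)}{v_dr^d}=\frac1{v_dr^d}\int_{\R^d}\P(0\via{\cF}y)\,dy .
$$
Thus $V_r(\cF)$ is the union of the enlarged balls $B(c,s+r)$, where $B(c,s)$ ranges over the last balls of the chains of $\xi$
that belong to $\cF$ and start in $B(0,r)$. Clearly, $w_r$ is monotone and countably subadditive.

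\begin{lemma}\label{l:product}
If $w_r(\cF)$ and $w_r(\cG)$ are finite, then $w_r(\cF\cG)\le w_r(\cF)\,w_r(\cG)$.
\end{lemma}

\paragraph{Proof.}
Suppose that $0\via{\cF\cG}y$. Take a chain realizing this event, split it at an index $k$ as in the definition of $\cF\cG$,
and pick $z\in B_k\cap B_{k+1}$. For every $x\in B(z,r)$, the ball $B(x,r)$ contains $z$, so the two halves of the chain
realize $0\via{\cF}x$ and $x\via{\cG}y$. They have no common ball. Hence
$$
v_dr^d\,\ind\big(0\via{\cF\cG}y\big)\le\int_{\R^d}\ind\big(\{0\via{\cF}x\}\circ\{x\via{\cG}y\}\big)\,dx .
$$
Take expectations. By the BK inequality and translation invariance,
$$
v_dr^d\,\P(0\via{\cF\cG}y)\le\int_{\R^d}\P(0\via{\cF}x)\,\P(0\via{\cG}y-x)\,dx .
$$
Now integrate over $y$ and divide by $(v_dr^d)^2$. \qed

\subsection{Proof of $4\implies2$ and $4\implies3$}\label{s:length}

Here the scale is $r=1$.

\begin{lemma}\label{l:decay}
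If $\E(|C|)<\infty$, then there are $a,b>0$ such that $w_1(\cL_n)\le ae^{-bn}$ for every $n\ge1$.
\end{lemma}

\paragraph{Proof.}
Let $p=\P(B(0,1)\subset\Sigma)>0$.
If $0\via{\cL}y$ and $\Sigma$ covers both $B(0,1)$ and $B(y,1)$, then $y\in C$. The FKG inequality therefore gives
\begin{equation}\label{e:fkg}
p^2\,\P(0\via{\cL}y)\le\P(y\in C).
\end{equation}
Integrating over $y$, we find $\E(|V_1(\cL)|)\le p^{-2}\E(|C|)<\infty$.

Consider the centers of all balls that occur in chains of $\xi$ starting in $B(0,1)$.
The set $V_1(\cL)$ contains the unit ball around each of them, and almost surely has finite volume.
So, almost surely, these centers form a bounded set, and hence are finite in number.
The subset $V_1(\cL_n)$ of $V_1(\cL)$ is then empty for large $n$, and $w_1(\cL_n)\to0$ by dominated convergence.

Choose $m$ with $w_1(\cL_m)\le1/2$. Since $\cL_{m+n}=\cL_m\cL_n$, Lemma \ref{l:product} gives
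$w_1(\cL_{m+n})\le w_1(\cL_n)/2$ for all $n\ge1$. It follows that $w_1(\cL_n)\le2^{1-n/m}\,w_1(\cL)$. \qed

\paragraph{Proof of $4\implies2$ and $4\implies3$.}
Let $\rho_n$ be the supremum of the radius of $B_n$ over the chains $(B_1,\dots,B_n)$ of $\xi$ that start in $B(0,1)$,
with $\rho_n=0$ if $\ell<n$. When $\ell\ge n$, we have $|V_1(\cL_n)|\ge v_d(1+\rho_n)^d$. Consequently
$$
\P(\ell\ge n)\le w_1(\cL_n)\qquad\text{and}\qquad\E(\rho_n^d)\le w_1(\cL_n).
$$
By Lemma \ref{l:decay}, the first bound gives Property 2.
Next, each point of $C$ lies in the last ball of a chain of $\xi$ whose first ball contains $0$.
Thus $D\le4\sum_{n\ge1}\rho_n$. Minkowski's inequality and Lemma \ref{l:decay} yield
$$
\E(D^d)^{1/d}\le4\sum_{n\ge1}w_1(\cL_n)^{1/d}<\infty,
$$
which is Property 3. \qed

\subsection{Proof of $1\implies4$}\label{s:diameter}

Let $r>0$. With the convention $\diam\emptyset=0$, define two families by
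\begin{align*}
\cG&=\{(B_1,\dots,B_n)\in\cL:\ \diam(B_1\cup\dots\cup B_{n-1})\le4r\},\\
\cF&=\{(B_1,\dots,B_n)\in\cG:\ \diam(B_1\cup\dots\cup B_n)>4r\}.
\end{align*}
If a chain is not in $\cG$, then its shortest initial segment of diameter greater than $4r$ belongs to $\cF$ and is not
the whole chain. Detaching this segment and repeating, we see that
\begin{equation}\label{e:series}
\cL=\cG\,\cup\,\cF\cG\,\cup\,\cF(\cF\cG)\,\cup\,\cdots
\end{equation}

To control the large balls, let $W$ be the union of the balls $B(c,2s)$ over all $(c,s)\in\xi$ with $\|c\|<6s$.
This set does not depend on $r$, and
$$
\E(|W|)\le\lambda\int v_d(6s)^d\,v_d(2s)^d\,\nu(ds)=12^d\lambda v_d^2\,\E(R^{2d})<\infty .
$$
Take a chain of $\xi$ that belongs to $\cG$ and starts in $B(0,r)$. Its last ball $B(c,s)$ meets $B(0,5r)$,
so $\|c\|<5r+s$. The enlarged ball $B(c,s+r)$ is therefore contained in $B(0,8r)$ if $s\le r$, and in $W$ if $s>r$.
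This proves
$$
V_r(\cF)\subset V_r(\cG)\subset B(0,8r)\cup W ,
$$
and in particular $w_r(\cG)<\infty$.
If the chain belongs to $\cF$, then the union of its balls is a path connected subset of $\Sigma$ that meets $B(0,r)$ and is not
contained in $B(0,2r)$. So $V_r(\cF)$ is empty unless $S(r)\conn S(2r)$, and
$$
w_r(\cF)\le8^d\,\P(S(r)\conn S(2r))+\frac{\E(|W|)}{v_dr^d}.
$$
Under Property 1, we can thus fix $r$ such that $w_r(\cF)<1$.
Since $C\subset V_r(\cL)$, we deduce from \eqref{e:series} and Lemma \ref{l:product} that
$$
\frac{\E(|C|)}{v_dr^d}\le w_r(\cL)\le\sum_{k\ge0}w_r(\cF)^k\,w_r(\cG)<\infty ,
$$
which is Property 4. \qed

\subsection{Proof of the remaining implications}\label{s:other}

\paragraph{Proof of $2\implies1$.}
Let $r\ge1$ and suppose that $S(r)\conn S(2r)$. Following a crossing path until it first hits $S(2r)$, we find a chain of $\xi$
that starts in $S(r)$, stops in $S(2r)$, and uses only balls $B(c,s)$ with $\|c\|<2r+s$.
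Either its length is at least $\sqrt r/2$, or one of its balls has $s>\sqrt r$, and then $\|c\|<3s^2$.
For the first case, cover $S(r)$ by at most $Kr^{d-1}$ unit balls, where $K$ depends only on $d$.
For the second, take the mean number of such points $(c,s)$. We obtain
$$
\P(S(r)\conn S(2r))\le Kr^{d-1}\,\P(\ell\ge\sqrt r/2)+3^d\lambda v_d\,\E\big(R^{2d}\,\ind(R>\sqrt r)\big).
$$
As $r\to\infty$, the first term tends to $0$ by Property 2, and the second because $\E(R^{2d})<\infty$. \qed

\paragraph{Proof of $3\implies5$ and $5\implies4$.}
Let $C_{c,s}$ be the component of the origin in $\Sigma\cup B(c,s)$. By the Mecke formula,
$$
\E(\#C)=\lambda\iint\P(c\in C_{c,s})\,dc\,\nu(ds).
$$
If $c\in C$, then $c\in C_{c,s}$. If $c\in C_{c,s}$, then $B(c,s)$ meets $C\cup\{0\}$, so $\|c\|<D+s$. Hence
$$
\lambda\,\E(|C|)\le\E(\#C)\le\lambda v_d\,\E\big((D+R)^d\big).
$$
Since $\E(R^d)<\infty$, both implications follow. This completes the proof of Theorem \ref{t:main}. \qed

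\begin{thebibliography}{99}

\bibitem{ATT}
Daniel Ahlberg, Vincent Tassion, and Augusto Teixeira.
\newblock Sharpness of the phase transition for continuum percolation in $\R^2$.
\newblock arXiv:1605.05926, 2016.

\bibitem{vdB}
J.~van den Berg.
\newblock A note on disjoint-occurrence inequalities for marked Poisson point processes.
\newblock {\em J. Appl. Probab.}, 33(2):420--426, 1996.

\bibitem{BK}
J.~van den Berg and H.~Kesten.
\newblock Inequalities with applications to percolation and reliability.
\newblock {\em J. Appl. Probab.}, 22(3):556--569, 1985.

\bibitem{CL}
Mikhail Chebunin and G\"unter Last.
\newblock On strong sharp phase transition in the random connection model.
\newblock arXiv:2512.00213, 2025.

\bibitem{DRT}
Hugo Duminil-Copin, Aran Raoufi, and Vincent Tassion.
\newblock Subcritical phase of $d$-dimensional Poisson--Boolean percolation and its vacant set.
\newblock {\em Ann. H. Lebesgue}, 3:677--700, 2020.

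\bibitem{DT}
Hugo Duminil-Copin and Vincent Tassion.
\newblock A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model.
\newblock {\em Comm. Math. Phys.}, 343(2):725--745, 2016.

\bibitem{G}
Jean-Baptiste Gou\'er\'e.
\newblock Subcritical regimes in the Poisson Boolean model of continuum percolation.
\newblock {\em Ann. Probab.}, 36(4):1209--1220, 2008.

\bibitem{GT17}
Jean-Baptiste Gou\'er\'e and Marie Th\'eret.
\newblock Positivity of the time constant in a continuous model of first passage percolation.
\newblock {\em Electron. J. Probab.}, 22, 21 pp., 2017.

\bibitem{GT}
Jean-Baptiste Gou\'er\'e and Marie Th\'eret.
\newblock Equivalence of some subcritical properties in continuum percolation.
\newblock arXiv:1803.00793, 2018.

\bibitem{H}
J.~M. Hammersley.
\newblock Percolation processes: lower bounds for the critical probability.
\newblock {\em Ann. Math. Statist.}, 28:790--795, 1957.

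\bibitem{JJL}
Emmanuel Jacob, Benedikt Jahnel, and Lukas L\"uchtrath.
\newblock Subcritical annulus crossing in spatial random graphs.
\newblock arXiv:2411.10333, 2024.

\bibitem{LP}
G\"unter Last and Mathew Penrose.
\newblock {\em Lectures on the Poisson Process}.
\newblock Cambridge University Press, 2017.

\bibitem{MR}
Ronald Meester and Rahul Roy.
\newblock {\em Continuum Percolation}.
\newblock Cambridge University Press, 1996.

\bibitem{Z}
Sebastian Ziesche.
\newblock Sharpness of the phase transition and lower bounds for the critical intensity in continuum percolation on $\R^d$.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54(2):866--878, 2018.

\end{thebibliography}
\end{document}
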